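\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\opH}{H}
\newcommand{\Hbul}{\opH^\bullet}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Ah}{\widehat{\mathsf{A}}}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\kh}{\widehat{k}}
\newcommand{\Ug}{U(\g)}
\newcommand{\Uq}{U_q}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Cohomology rings for quantized enveloping algebras via rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

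\begin{document}

\begin{abstract}
We give a short proof of Drupieski's theorem that the quantized enveloping algebra of a simple complex Lie algebra $\g$, taken over $\C(q)$, has as its cohomology ring an exterior algebra with generators in the same odd degrees as for $\g$. The proof is independent of the Lie type. We complete an integral form at $q=1$, where Whitehead's lemma makes the deformation trivial, and check that completion does not change the cohomology ring except by extension of scalars.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Let $\g$ be a finite-dimensional simple complex Lie algebra of rank $r$. Its cohomology ring is that of the corresponding compact Lie group \cite{CE}, and is therefore an exterior algebra on $r$ classes of odd degree \cite{GHV,Samelson}. Many homological features of the enveloping algebra $\Ug$ survive quantization. Finite global dimension and Poincar\'e duality are two examples; see \cite{BG,Chemla1}, and \cite{Chemla2} for formal deformations.

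Now let $\Uq$ be the quantized enveloping algebra of $\g$ over $k=\C(q)$. Drupieski \cite[Theorem 4.5]{Drupieski} proved that $\Hbul(\Uq,k)$ is again an exterior algebra, with generators in the classical degrees. His proof, the only one of which we are aware, lifts the generators of $\Hbul(\Ug,\C)$ to an integral form of $\Uq$ over the local ring at $q=1$. The lifting is done type by type. It uses the table of generator degrees, explicit restriction maps for several families of pairs of simple Lie algebras, and inductions on the rank and the degree, with further arguments in types $D$ and $E_6$. The necessary finiteness properties of the integral form come from quantum root vectors and the De Concini--Procesi degenerations.

In this paper we prove the theorem by one argument for all $\g$. Put $t=q-1$. We show that there is an isomorphism of graded algebras
\begin{equation} \label{eq:comparison}
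\Hbul(\Uq,k)\otimes_k \C((t)) \;\cong\; \Hbul(\Ug,\C)\otimes_\C \C((t)),
\end{equation}
from which the theorem follows by linear algebra (Section \ref{subsection:ring}). The reason for \eqref{eq:comparison} is that $\Uq$ has an integral form $R$ whose $t$-adic completion is $\Ug[[t]]$. To move cohomology from the completion back to $\Uq$ one needs $R$ to be noetherian, and in Section \ref{subsection:resolution} we read this off from the defining relations. No cohomology class has to be lifted by hand. We make no use of restriction maps, the classification, the braid group action, quantum PBW bases or the comultiplication.

Several ingredients are known. Working over the local ring at $q=1$ with a resolution of finite type is Drupieski's idea. Lemma \ref{lemma:rigid} is the rigidity argument behind Drinfeld's isomorphism $U_h(\g)\cong\Ug[[h]]$; see \cite{Drinfeld} and \cite[Chapter XVIII]{Kassel}. The form $R$ and its classical limit are essentially those of \cite[Chapter 3]{HK}, which builds on \cite{Lusztig}. The proof of Lemma \ref{lemma:noetherian} adapts the familiar technique of lifting the noetherian property from the quotient of a graded ring by a central element; cf.\ \cite[Lemma 8.2]{ATV}. Our contribution is to combine these into a proof of \eqref{eq:comparison}. All of them are proved below, and no result of \cite{Drupieski} is used.

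\subsection{Notation} \label{subsection:notation}

Let $e_i,f_i,h_i$ $(1\le i\le r)$ be Chevalley generators of $\g$, let $\alpha_i$ be the simple roots, and put $a_{ij}=\alpha_j(h_i)$. Write $\n^+$ and $\n^-$ for the subalgebras generated by the $e_i$ and by the $f_i$. Take coprime positive integers $d_i$ with $d_ia_{ij}=d_ja_{ji}$, and put $q_i=q^{d_i}$. As in \cite{DK}, the $k$-algebra $\Uq$ is generated by elements $E_i,F_i$ and commuting invertible elements $K_i$, subject to
\begin{gather*}
K_iE_jK_i^{-1}=q_i^{a_{ij}}E_j,\qquad K_iF_jK_i^{-1}=q_i^{-a_{ij}}F_j,\qquad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\\
\sum_{s=0}^{1-a_{ij}}(-1)^s\begin{bmatrix}1-a_{ij}\\ s\end{bmatrix}_{q_i}X_i^{1-a_{ij}-s}X_jX_i^s=0\qquad (i\ne j,\ X=E\text{ or }F).
\end{gather*}
Throughout, $[x,y]=xy-yx$ and $(\ad x)(y)=[x,y]$. The Gaussian binomial coefficients lie in $\Z[q,q^{-1}]$ and become ordinary binomial coefficients at $q=1$. The augmentation $\Uq\to k$ sends $E_i,F_i$ to $0$ and $K_i$ to $1$.

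Put $t=q-1$ and $\A=\C[t]_{(t)}$. This is a discrete valuation ring with fraction field $k$ and completion $\Ah=\C[[t]]$. Let $\kh=\C((t))$. Modules are left modules. For an augmented algebra $S$ over a commutative ring $B$, we write $\Hbul(S,B)=\Ext_S^\bullet(B,B)$, with the Yoneda product. For the Hopf algebras $\Ug$ and $\Uq$ this is the usual cup product.

\section{Lie algebra cohomology}

\subsection{Classical results} \label{subsection:classical}

The following description of $\Hbul(\Ug,\C)$ is needed only in Section \ref{section:main}.

\begin{theorem}[\cite{GHV,Samelson}] \label{theorem:classical}
Let $m_1,\dots,m_r$ be the exponents of $\g$. Then $\Hbul(\Ug,\C)$ is an exterior algebra on generators of degrees $2m_1+1,\dots,2m_r+1$.
\end{theorem}

Besides general algebra and highest weight theory for $\g$, we also use three textbook theorems.
\begin{itemize}
\item \emph{Whitehead's lemma} \cite[\S 7.8]{Weibel}. If $V$ is a finite-dimensional $\g$-module, then $\opH^2(\g,V)=0$.
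\item \emph{Serre's theorem} \cite[Chapter VI]{Serre}. The Lie algebra $\n^+$ is presented by the $e_i$ and the relations $(\ad e_i)^{1-a_{ij}}e_j=0$ for $i\neq j$, and likewise for $\n^-$. A presentation of $\g$ is obtained by adding $[h_i,h_j]=0$, $[h_i,e_j]=a_{ij}e_j$, $[h_i,f_j]=-a_{ij}f_j$ and $[e_i,f_j]=\delta_{ij}h_i$.
\item \emph{Harish-Chandra's theorem} \cite[Theorem 2.5.7]{Dixmier}. Only the zero element of $\Ug$ annihilates every finite-dimensional $\g$-module. By complete reducibility, it is enough to test the simple ones.
\end{itemize}

\subsection{Rigidity}

Whitehead's lemma forces deformations of $\Ug$ to be formally trivial.

\begin{lemma} \label{lemma:rigid}
Let $R$ be an $\A$-algebra that is torsion-free over $\A$ and satisfies $R/tR\cong\Ug$. Then $\Rh=\varprojlim R/t^nR$ is isomorphic to $\Ug[[t]]$ as an $\Ah$-algebra.
\end{lemma}

\begin{proof}
Identify $R/tR$ with $\Ug$. We construct $\C$-linear maps $\psi_n:\g\to R$, for $n\ge1$, such that $\psi_n$ lifts the inclusion $\g\subset\Ug$, is a Lie homomorphism modulo $t^n$, and agrees with $\psi_{n+1}$ modulo $t^n$. Any linear lift will do for $\psi_1$. Given $\psi_n$, define an alternating bilinear map $c:\g\times\g\to R$ by
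\[
[\psi_nx,\psi_ny]-\psi_n[x,y]=t^nc(x,y).
\]
The Jacobi identities in $R$ and $\g$ show that the cyclic sum of $[\psi_nx,c(y,z)]+c(x,[y,z])$ is zero. So the reduction of $c$ modulo $t$ is a $2$-cocycle with values in the adjoint module $\Ug$. These values lie in some term of the standard filtration of $\Ug$, which is a finite-dimensional submodule. By Whitehead's lemma there is a linear map $b:\g\to R$ with
\[
c(x,y)\equiv[\psi_nx,b(y)]+[b(x),\psi_ny]-b([x,y]) \pmod{tR}.
\]
Then $\psi_{n+1}=\psi_n-t^nb$ is a Lie homomorphism modulo $t^{n+1}$.

The $\psi_n$ extend to compatible $\C[t]$-algebra maps $\Ug[t]/(t^n)\to R/t^nR$. Filter both sides by powers of $t$. The map on the $m$-th layer is multiplication by $t^m$ from $R/tR$ to $t^mR/t^{m+1}R$, which is bijective because $R$ is torsion-free. Hence all these algebra maps are isomorphisms, and so is their inverse limit.
\end{proof}

\section{Cohomology for the integral form \texorpdfstring{$R$}{R}}

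\subsection{The integral form}

Let $R$ be the $\A$-subalgebra of $\Uq$ generated by the $4r$ elements
\[
E_i,\qquad F_i,\qquad H_i^{\pm}=\frac{K_i^{\pm1}-1}{q_i^{\pm1}-1}.
\]
Let $R_n$ be the $\A$-span of the products of at most $n$ of these generators. Then $K_i^{\pm1}\in1+tR_1$. Hence $R\otimes_\A k=\Uq$. Moreover $R$ is torsion-free over $\A$, and the augmentation of $\Uq$ maps $R$ onto $\A$.

The $H_i^\pm$ commute with each other, and the defining relations give
\[
[H_i^\pm,E_j]=\frac{q_i^{\pm a_{ij}}-1}{q_i^{\pm1}-1}E_jK_i^{\pm1},\quad
[H_i^\pm,F_j]=\frac{q_i^{\mp a_{ij}}-1}{q_i^{\pm1}-1}F_jK_i^{\pm1},\quad
[E_i,F_j]=\delta_{ij}\frac{q_iH_i^++H_i^-}{q_i+1}.
\]
All the coefficients here lie in $\A$. Evaluating them, and those of the quantum Serre relations, at $q=1$, we find
\begin{equation} \label{eq:relations}
\begin{gathered}
{}[H_i^\pm,E_j]\in a_{ij}E_j+tR_2,\qquad [H_i^\pm,F_j]\in-a_{ij}F_j+tR_2,\\
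[E_i,F_j]\in\tfrac12\delta_{ij}(H_i^++H_i^-)+tR_1,\\
(\ad E_i)^{1-a_{ij}}E_j\in tR_{2-a_{ij}},\qquad(\ad F_i)^{1-a_{ij}}F_j\in tR_{2-a_{ij}}\qquad(i\ne j).
\end{gathered}
\end{equation}

\begin{lemma} \label{lemma:limit}
There is an algebra isomorphism $\Ug\cong R/tR$.
\end{lemma}

\begin{proof}
Since $H_i^-=q_iK_i^{-1}H_i^+$, the elements $H_i^+$ and $H_i^-$ agree modulo $t$. By \eqref{eq:relations} and Serre's theorem, sending $e_i,f_i,h_i$ to $E_i,F_i,H_i^+$ defines a surjection $\pi:\Ug\to R/tR$.

Let $\lambda$ be a dominant integral weight. The Verma module for $\Uq$ of highest weight $\lambda$ contains a vector $v\ne0$ with $E_iv=0$ and $K_iv=q_i^{\lambda(h_i)}v$ for all $i$ \cite[\S 5.5]{Jantzen}. Let $M$ be the $\A$-span of the vectors $F_{j_1}\cdots F_{j_n}v$ with $n\ge0$. Such a vector has weight $\mu=\lambda-\alpha_{j_1}-\dots-\alpha_{j_n}$, so $H_i^\pm$ multiplies it by an element of $\A$ congruent to $\mu(h_i)$ modulo $t$. The formula for $[E_i,F_j]$ and induction on $n$ show that $M$ is also stable under the $E_i$. Thus $M$ is an $R$-module. As $\mu\ne\lambda$ when $n>0$, the line $\A v$ is a direct summand of $M$ over $\A$, and so $v\notin tM$.

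Viewed through $\pi$, the quotient $M/tM$ is therefore a nonzero highest weight $\g$-module of highest weight $\lambda$. It maps onto the simple module of highest weight $\lambda$. So $\ker\pi$ annihilates every finite-dimensional simple $\g$-module, and is zero by Harish-Chandra's theorem.
\end{proof}

\subsection{A resolution of the trivial module} \label{subsection:resolution}

Keeping only the top-degree terms in \eqref{eq:relations} gives the finiteness we need.

\begin{lemma} \label{lemma:noetherian}
The ring $R$ is left noetherian. In particular, the trivial module $\A$ has a resolution by finitely generated free $R$-modules.
\end{lemma}

\begin{proof}
Put $S=\gr R=\bigoplus_nR_n/R_{n-1}$. The degree $n$ component of $S/tS$ is $R_n/(R_{n-1}+tR_n)$. By \eqref{eq:relations}, the degree one classes of the generators behave as follows in $S/tS$: the $H_i^\pm$ are central, the $E_i$ commute with the $F_j$, and both of these families satisfy the classical Serre relations. So $S/tS$ is a quotient of the enveloping algebra of the finite-dimensional Lie algebra $\n^+\times\n^-\times\C^{2r}$, and is noetherian. The ring $T=\bigoplus_mt^mS/t^{m+1}S$ is a quotient of a polynomial ring in one central variable over $S/tS$. By the Hilbert basis theorem, it is noetherian too.

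A left ideal $I$ of $R$ gives a graded left ideal $\gr I$ of $S$. A graded left ideal $J$ of $S$ gives a left ideal
\[
J^*=\bigoplus_m\bigl((J\cap t^mS)+t^{m+1}S\bigr)/t^{m+1}S
\]
of $T$. It suffices to show that both constructions preserve strict inclusions. If $I\subsetneq I'$, then an element of least degree in $I'\setminus I$ has leading term outside $\gr I$. If $J\subseteq J'$ and $J^*=(J')^*$, then $J'\cap t^mS\subseteq J+(J'\cap t^{m+1}S)$ for every $m$, so that $J'\subseteq J+t^mS$ for every $m$. In each degree $n$ this gives $J'_n/J_n\subseteq\bigcap_mt^m(S_n/J_n)$. The intersection is zero because $S_n$ is a finitely generated $\A$-module. Hence $J=J'$.
\end{proof}

\subsection{Base change}

We shall apply the next observation three times.

\begin{lemma} \label{lemma:basechange}
Let $B\to B'$ be a flat homomorphism of commutative rings. Let $S$ and $S'$ be augmented algebras over $B$ and $B'$, and let $S\to S'$ be a $B$-algebra map compatible with the augmentations. Suppose $P\to B$ is a resolution by finitely generated free $S$-modules such that the induced complex $S'\otimes_SP\to B'$ is also a resolution. Then $\Hbul(S,B)\otimes_BB'\cong\Hbul(S',B')$ as graded $B'$-algebras.
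\end{lemma}

\begin{proof}
Each $P_n$ is free of finite rank, so
\[
\Hom_S(P,B)\otimes_BB'\cong\Hom_S(P,B')\cong\Hom_{S'}(S'\otimes_SP,B').
\]
By flatness, taking cohomology gives an isomorphism of graded $B'$-modules. The product of the classes of two cocycles $f$ and $g$ is represented by $f\circ\tilde g$, where $\tilde g$ is a chain map on $P$ lifting $g$. Since $1\otimes\tilde g$ lifts the cocycle on $S'\otimes_SP$ induced by $g$, the isomorphism respects products.
\end{proof}

\subsection{Cohomology for \texorpdfstring{$R$}{R}}

We can now compare the cohomology of $R$ with that of both $\Uq$ and $\Ug$.

\begin{theorem} \label{theorem:comparison}
There are isomorphisms of graded algebras
\[
\Hbul(R,\A)\otimes_\A k\cong\Hbul(\Uq,k)\qquad\text{and}\qquad\Hbul(R,\A)\otimes_\A\Ah\cong\Hbul(\Ug,\C)\otimes_\C\Ah,
\]
over $k$ and $\Ah$ respectively. Consequently \eqref{eq:comparison} holds.
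\end{theorem}

\begin{proof}
Let $P\to\A$ be a resolution as in Lemma \ref{lemma:noetherian}. Then $\Uq\otimes_RP=k\otimes_\A P$ is a resolution of $k$, and Lemma \ref{lemma:basechange} gives the first isomorphism.

The exact complex $P\to\A\to0$ consists of torsion-free $\A$-modules. The long exact sequence for multiplication by $t^n$ shows that it stays exact modulo $t^n$. These reductions form a tower of exact complexes with surjective transition maps, so their inverse limit is exact \cite[Theorem 3.5.8]{Weibel}. As the terms of $P$ are free of finite rank, that limit is $\Rh\otimes_RP\to\Ah\to0$. The ring $\Ah$ is flat over $\A$, so Lemma \ref{lemma:basechange} gives
\[
\Hbul(R,\A)\otimes_\A\Ah\cong\Hbul(\Rh,\Ah).
\]

By Lemmas \ref{lemma:rigid} and \ref{lemma:limit}, $\Rh\cong\Ug[[t]]$. This isomorphism respects the augmentations. Indeed, an $\Ah$-algebra map $\Ug[[t]]\to\Ah$ is $t$-adically continuous and kills $\g=[\g,\g]$, so there is only one such map. Hence $\Hbul(\Rh,\Ah)\cong\Hbul(\Ug[[t]],\Ah)$.

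Finally, let $Q=\Ug\otimes\Lambda^\bullet\g$ be the Chevalley--Eilenberg resolution of $\C$. Then $\Ug[[t]]\otimes_{\Ug}Q=Q[[t]]$ is a resolution of $\C[[t]]$, and Lemma \ref{lemma:basechange} gives
\[
\Hbul(\Ug[[t]],\Ah)\cong\Hbul(\Ug,\C)\otimes_\C\Ah.
\]
This proves the second isomorphism. Extending scalars to $\kh$ in both isomorphisms yields \eqref{eq:comparison}.
\end{proof}

\section{Cohomology for the quantized enveloping algebra \texorpdfstring{$\Uq$}{Uq}} \label{section:main}

\subsection{Cohomology ring structure} \label{subsection:ring}

It remains to descend from $\kh$ to $k$. The outcome is Drupieski's theorem.

\begin{theorem} \label{theorem:main}
Let $\g$ be a finite-dimensional simple complex Lie algebra. Then $\Hbul(\Uq,k)$ is an exterior algebra over $k$ on homogeneous generators of degrees $2m_1+1,\dots,2m_r+1$, the degrees of the generators of $\Hbul(\Ug,\C)$.
\end{theorem}

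\begin{proof}
Put $H=\Hbul(\Uq,k)$, and let $H_+$ be its part of positive degree. By \eqref{eq:comparison} and Theorem \ref{theorem:classical}, $H\otimes_k\kh$ is an exterior algebra on generators of the stated degrees. So $H$ has dimension $2^r$, and its elements of odd degree anticommute and square to zero. Forming $H_+/H_+^2$ commutes with field extension, so this space has a homogeneous basis in degrees $2m_1+1,\dots,2m_r+1$. Lift the basis to homogeneous elements $z_1,\dots,z_r\in H$. They generate $H$, by induction on the degree. The resulting surjection $\Lambda(z_1,\dots,z_r)\to H$ is an isomorphism, because both sides have dimension $2^r$.
\end{proof}

\subsection{Specializations}

The theorem passes at once to transcendental values of the parameter, which recovers \cite[Proposition 5.3]{Drupieski}. We do not treat algebraic values here.

\begin{corollary}
Let $\ve\in\C$ be transcendental over $\Q$, and let $U_\ve$ be the $\C$-algebra defined by the presentation in Section \ref{subsection:notation} with $q=\ve$. Then $\Hbul(U_\ve,\C)$ is an exterior algebra on generators of degrees $2m_1+1,\dots,2m_r+1$.
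\end{corollary}

\begin{proof}
The fields $k$ and $\C$ have the same transcendence degree over $\Q(q)\cong\Q(\ve)$, and $\C$ is algebraically closed. So there is a field embedding $k\to\C$, not $\C$-linear, that sends $q$ to $\ve$. The defining relations have coefficients in $\Q(q)$, whence $U_\ve=\Uq\otimes_k\C$. Now apply Lemma \ref{lemma:basechange} to the resolution $k\otimes_\A P$ from the proof of Theorem \ref{theorem:comparison}, and use Theorem \ref{theorem:main}.
\end{proof}

\end{document}
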